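# A short proof of the Katsurada–Noda expansions for generalized holomorphic Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsurada and Noda proved four main theorems on a shifted and twisted Eisenstein series of complex weight: an expansion at infinity, an expansion at zero, an exact formula for the remainder, and a family of Ramanujan-type identities. We prove all four by summing the lattice by rows and by columns and expanding one elementary function in a Taylor series. The proof uses no Mellin–Barnes integrals, no growth estimates for zeta-functions and no hypergeometric connection formula. It also gives wider ranges of validity and corrects a phase in one printed formula.

## 1. Introduction

**Known results.** Parts I–IV of the theorem below are Theorems 1–4 of Katsurada and Noda [KN]. Their proof takes twenty-one lemmas. It shifts Mellin–Barnes contours, using vertical bounds and special values of the Lerch zeta-function. It then splits the remainder into three integrals and extracts exponentially small terms with the connection formula between Kummer's functions ${}_1F_1$ and $U$. Part IV is deduced in four separate cases. This is the only proof of Parts II and III for general parameters that I know.

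Parts I and IV have classical antecedents. Lewittes [L] and Berndt [B1, B2] obtained Fourier expansions and modular transformation formulae for such series, and Berndt [B3] deduced Ramanujan's formula for $\zeta(2k+1)$ from them. Komori, Matsumoto and Tsumura [KMT] deduced it from the Barnes double zeta-function.

When all shifts and twists vanish, Matsumoto [M] obtained the expansion at zero. Related exact formulae for that case are in [BC, DK, DKK], and [BD] treats Dirichlet characters by Mellin transforms and resurgence.

**What is new.** The contribution is a direct proof of Parts II and III, within a short self-contained proof of all four parts. The exponentially small terms are the column sums of the lattice, so they can be removed before any asymptotic analysis. What remains is one elementary integral. The Taylor polynomial of one factor of its integrand gives the asymptotic series. The partial fractions of the Taylor remainder give the defining integrals of the functions $U$, and also give all the estimates. Tilting the path by $\pi/4$ makes these estimates uniform.

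Three improvements follow at no extra cost.

- Part II holds for all complex $s$, rather than only for $\operatorname{Re}s>-J$.
- Part III, including its estimate, holds uniformly in $\operatorname{Re}\tau>0$. In [KN] the real axis is excluded, and the estimate requires $\eta\le|\arg\tau|\le\pi/2-\eta$.
- Part IV with $k=1$ needs only one of $\alpha,\beta$ to be a non-integer, rather than both.

**Borrowed ideas.** Lemma 1 is the Lipschitz–Lerch formula, proved by Riemann's loop integral. Lemma 2 is Cauchy's partial fraction method. Steps 1, 2 and 4 follow the approach of Lewittes and Berndt. In particular, (12) is a form of the case $z\mapsto-1/z$ of Berndt's transformation formula [B2]. Step 3 is modelled on the classical treatment of Binet's integral for $\log\Gamma$; Paris [P] studies similar remainders for the Lerch zeta-function. None of these works is used as an input to the proof.

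## 2. Statement

Fix real $\alpha,\beta,\mu,\nu$. The letters $x,y,v$ always run over $\alpha+\mathbb Z$, $\beta+\mathbb Z$, $\nu+\mathbb Z$ respectively. Write $e(u)=e^{2\pi iu}$, $\sigma=\operatorname{Re}s$ and $(s)_j=\Gamma(s+j)/\Gamma(s)$. Let $\langle\gamma\rangle$ be the fractional part of $\gamma$, and let $\delta$ be the indicator function of $\mathbb Z$. Terms with a vanishing factor $\delta$ are omitted. Powers are principal unless otherwise stated.

Let $\operatorname{Re}\tau>0$ and $z=i\tau$, and put $q^u=e^{-2\pi\tau u}$, $\hat q^{\,u}=e^{-2\pi u/\tau}$. Choose $\varepsilon=\pm1$ with $\varepsilon\arg\tau\ge0$; for real $\tau$ either sign is allowed. The Eisenstein series is
$$
F=\tfrac12(F^++F^-),\qquad F^\pm={\sum_{x,y}}'\ \frac{e(x\mu+y\nu)}{(x+yz)^s}\qquad(\sigma>2).
$$
Negative real numbers have argument $\pm\pi$ in $F^\pm$, and a prime omits a term with zero denominator.

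Define the Lerch zeta-function (initially for $\operatorname{Re}r>1$) and a $q$-series (entire in $r$) by
$$
\psi(r,\gamma,\kappa)=\sum_{0<m\in\gamma+\mathbb Z}\frac{e(m\kappa)}{m^r},\qquad
\mathcal S_r(\gamma,\gamma';\kappa,\kappa';q)=\sum_{\substack{0<m\in\gamma+\mathbb Z\\0<n\in\gamma'+\mathbb Z}}\frac{e(m\kappa+n\kappa')}{n^r}\,q^{mn}.
$$
We abbreviate
$$
\begin{aligned}
Q(s)&=\mathcal S_{1-s}(\beta,-\mu;\nu,\alpha;q)+e^{\pi is}\mathcal S_{1-s}(-\beta,\mu;-\nu,-\alpha;q),\\
\hat Q(s)&=\mathcal S_{1-s}(\alpha,\nu;\mu,-\beta;\hat q)+e^{\varepsilon\pi is}\mathcal S_{1-s}(-\alpha,-\nu;-\mu,\beta;\hat q),\\
E&=e(\alpha\mu)\frac{(-2\pi i)^s}{\Gamma(s)}Q(s),\qquad
\hat E=e(\beta\nu)\frac{(2\pi/\tau)^s}{\Gamma(s)}\hat Q(s),\\
A^\pm(s)&=\psi(s,\alpha,\mu)+e^{\mp\pi is}\psi(s,-\alpha,-\mu),\\
\mathcal A&=\tfrac12(A^-+A^+),\qquad \mathcal B_1=\tfrac12(A^--A^+),\\
\mathcal B_2&=e^{-\pi is/2}\psi(s,\beta,\nu)+e^{\pi is/2}\psi(s,-\beta,-\nu).
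\end{aligned}
$$

The proof rests on the kernel $\mathcal K_\gamma(t)=e^{\langle\gamma\rangle t}/(e^t-1)$. Define $f$, $g$ and their Laurent coefficients at $0$ by
$$
f(t)=\mathcal K_\alpha(t+2\pi i\mu)=\sum_{j\ge0}a_jt^{j-1},\qquad
g(t)=\mathcal K_\beta(t+2\pi i\nu)=\sum_{j\ge0}b_jt^{j-1}.
$$
In the notation of [KN], $j!\,a_j=\mathcal C_j(\langle\alpha\rangle,\tilde e(\mu))$ and $j!\,b_j=\mathcal C_j(\langle\beta\rangle,\tilde e(\nu))$.

For Kummer's function we need only the defining integral [E, §6.5]:
$$
U(\lambda;\lambda;Z)=\frac1{\Gamma(\lambda)}\int_0^{\infty e^{i\phi}}e^{-Z\xi}\,\frac{\xi^{\lambda-1}}{1+\xi}\,d\xi,
\tag{1}
$$
where $\operatorname{Re}\lambda>0$, $|\phi|<\pi$ and $|\phi+\arg Z|<\pi/2$. Implied constants never depend on $\tau$.

**Theorem.**

**I (expansion at infinity).** *The functions $F$, $A^\pm$ and $\mathcal B_2$ extend to entire functions of $s$. We have $F=\delta(\beta)\mathcal A+E$, and*
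$$
A^\pm=e(\alpha\mu)\frac{(\mp2\pi i)^s}{\Gamma(s)}\psi(1-s,\mp\mu,\pm\alpha),\qquad
\mathcal B_2=e(\beta\nu)\frac{(2\pi)^s}{\Gamma(s)}\psi(1-s,\nu,-\beta).
\tag{2}
$$

**II (expansion at zero).** *For an integer $J\ge0$ define $R_J$ by*
$$
\begin{gathered}
F=\delta(\beta)\mathcal B_1+\delta(\alpha)\mathcal B_2\,\tau^{-s}+S_J+R_J,\\
S_J=2\sin(\pi s)\sum_{j=-1}^{J-1}i^{j+1}(s)_j\,\psi(s+j,-\alpha,-\mu)\,b_{j+1}\tau^j.
\end{gathered}
\tag{3}
$$
*For every $s\in\mathbb C$ and $\eta>0$, we have $R_J=O(|\tau|^J)$ as $\tau\to0$ in $|\arg\tau|\le\pi/2-\eta$.*

**III (exact remainder).** *For $J\ge1$ and $\sigma>1-J$,*
$$
R_J=\hat E+e(\beta\nu)\frac{(-1)^J(s)_J(2\pi/\tau)^s}{\Gamma(s)\Gamma(1-s)}R_J^*,
\tag{4}
$$
$$
R_J^*=\sum_{x<0}\sum_{v\ne0}e(x\mu-\beta v)\,v^{s-1}\,U\bigl(s+J;s+J;2\pi|x|v/\tau\bigr).
\tag{5}
$$
*Here negative $v$ has argument $\varepsilon\pi$, and $\arg(2\pi|x|v/\tau)=\arg v-\arg\tau$. The series converges absolutely and is holomorphic in $s$.*

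*For every integer $K\ge0$, the function $R_J^*$ continues meromorphically to $\sigma>1-J-K$. There $R_J^*=S_{J,K}^*+R_{J,K}^*$, where*
$$
S_{J,K}^*=\frac{(-1)^Je(-\beta\nu)}{(2\pi)^{s-1}}\sum_{k=0}^{K-1}i^{J+k+1}(s+J)_k\,\psi(s+J+k,-\alpha,-\mu)\,b_{J+k+1}\tau^{s+J+k},
\tag{6}
$$
$$
R_{J,K}^*=(-1)^K(s+J)_K\,R_{J+K}^*=O(|\tau|^{\sigma+J+K}).
\tag{7}
$$
*The estimate is uniform in $\operatorname{Re}\tau>0$.*

**IV (Ramanujan-type formula).** *Let $k\in\mathbb Z$. If $k=1$, assume $(\alpha,\beta)\notin\mathbb Z^2$. Then*
$$
\begin{aligned}
&e(\alpha\mu)\bigl\{\delta(\beta)\psi(k,-\mu,\alpha)+Q(1-k)\bigr\}-(-2\pi)^k\sum_{j=0}^{k+1}(-i)^ja_jb_{k+1-j}\tau^{k-j}\\
&\qquad=e(\beta\nu)(-i\tau)^{k-1}\bigl\{\delta(\alpha)\psi(k,\nu,-\beta)+\hat Q(1-k)\bigr\}.
\end{aligned}
$$

Separating $v>0$ from $v<0$ in (5) gives the two sums in [KN, (2.27)]. The variant stated in [KN, Theorem 4] is Part IV with $\tau$ replaced by $1/\tau$, multiplied by $(i\tau)^{k-1}$.

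## 3. Two lemmas

The geometric series gives
$$
\mathcal K_\gamma(t)=\sum_{0>m\in\gamma+\mathbb Z}e^{mt}\quad(\operatorname{Re}t>0),\qquad
\mathcal K_\gamma(t)=-\sum_{0\le m\in\gamma+\mathbb Z}e^{mt}\quad(\operatorname{Re}t<0).
\tag{8}
$$
The poles of $\mathcal K_\gamma$ are simple, at $2\pi in$ for $n\in\mathbb Z$, with residues $e(\gamma n)$. Since $|\mathcal K_\gamma(t)|\le\max(1,|e^t|)/|e^t-1|$, the kernel is uniformly bounded on the circles $|t|=(2N+1)\pi$, $N=0,1,2,\dots$.

**Lemma 1.** *The function $\psi(r,\gamma,\kappa)$ extends holomorphically to all $r$, except for at most a simple pole at $r=1$ when $\kappa\in\mathbb Z$. If $\operatorname{Re}c>0$ or $c=0$, then*
$$
{\sum_y}'\ \frac{e(y\nu)}{(c+iy)^s}=e(\beta\nu)\frac{(2\pi)^s}{\Gamma(s)}\sum_{v>0}v^{s-1}e(-\beta v)e^{-2\pi cv},
\tag{9}
$$
*in the sense that both sides continue to the same entire function of $s$.*

*Proof.* Put $h(t)=\mathcal K_{-\nu}(2\pi(c+i\beta-t))$ and
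$$
H(s)=\frac1{2\pi i}\int_{-\infty}^{(0+)}t^{-s}h(t)\,dt.
$$
The loop runs counterclockwise round the negative real axis and encloses no nonzero pole. By (8),
$$
h(-r)=\sum_{v>0}e(-\beta v)e^{-2\pi v(c+r)}\qquad(r>0).
$$
This decays exponentially, so $H$ is entire.

For $\sigma<0$, collapse the loop onto the axis and integrate termwise:
$$
H(s)=\frac{\sin\pi s}{\pi}\int_0^\infty r^{-s}h(-r)\,dr=\frac{(2\pi)^{s-1}}{\Gamma(s)}\sum_{v>0}v^{s-1}e(-\beta v)e^{-2\pi cv}.
$$
For $\sigma>1$, close the loop with the circles $|t-c-i\beta|=N+\frac12$, whose contribution tends to $0$. Then $H(s)$ is minus the sum of the residues outside the loop. The poles of $h$ are the points $c+iy$, with residues $-e(y\nu-\beta\nu)/2\pi$. Hence $2\pi e(\beta\nu)H(s)$ continues both sides of (9).

For $c=0$ we obtain $\psi(1-s,\nu,-\beta)=(2\pi)^{1-s}\Gamma(s)H(s)$. The left side is holomorphic for $\sigma<0$, so the only possible pole is a simple one at $s=0$. Finally, $H(0)=\operatorname{Res}_{t=0}h(t)$ vanishes unless $\beta\in\mathbb Z$. ∎

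For $J\ge-1$ let
$$
g_J(t)=g(t)-\sum_{j=-1}^{J-1}b_{j+1}t^j,
$$
so that $g_{-1}=g$.

**Lemma 2.** *For $J\ge1$,*
$$
g_J(zt)=\frac{(-1)^Je(\beta\nu)}{2\pi i}\sum_{v\ne0}\frac{e(-\beta v)}{v}\,\frac{\xi_v^J}{1+\xi_v},\qquad \xi_v=\frac{\tau t}{2\pi v}.
$$

*Proof.* Let $T\ne0$ not be a pole of $g$. The function
$$
u\longmapsto g(u)\frac{(T/u)^J}{T-u}
$$
is $O(|u|^{-2})$ on the large circles $|u+2\pi i\nu|=(2N+1)\pi$, so its residues sum to zero. The residues at $T$ and $0$ add up to $-g_J(T)$. The residue at $p=-2\pi iv\ne0$ is $e(\beta\nu-\beta v)(T/p)^J/(T-p)$. For $T=zt$ we have $T/p=-\xi_v$ and $T-p=2\pi iv(1+\xi_v)$. ∎

## 4. Proof of the theorem

In Steps 1 and 2 we take $\sigma>2$, so that the lattice sums converge absolutely.

### Step 1. Rows: Part I

If $\pm y>0$, then
$$
(x+yz)^{-s}=e^{\mp\pi is/2}\,(|y|\tau\mp ix)^{-s}.
$$
The same formula holds for $y=0$ with the branch used in $F^\pm$. Apply Lemma 1 with $(\mp\alpha,\mp\mu,|y|\tau)$ in place of $(\beta,\nu,c)$:
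$$
{\sum_x}'\ \frac{e(x\mu)}{(x+yz)^s}=e(\alpha\mu)\frac{(\mp2\pi i)^s}{\Gamma(s)}\sum_{0<n\in\mp\mu+\mathbb Z}n^{s-1}e(\pm\alpha n)\,q^{|y|n}.
$$
For $y=0$ this is the first identity in (2). The second is (9) with $c=0$. In particular, $A^\pm$ and $\mathcal B_2$ are entire. Multiplying by $e(y\nu)$ and summing over $y$ gives
$$
F^\pm=\delta(\beta)A^\pm+E.
\tag{10}
$$
This proves Part I, and shows that $F=F^++\delta(\beta)\mathcal B_1$.

### Step 2. Columns

Write $\omega=x+yz$. For $x\ge0$ we have $\omega^{-s}=\tau^{-s}(x/\tau+iy)^{-s}$. Hence the column $x=0$ contributes $\delta(\alpha)\mathcal B_2\tau^{-s}$ to $F^+$. By Lemma 1 with $c=x/\tau$, the columns $x>0$ contribute the first of the two terms of $\hat E$. Changing the signs of all four parameters shows that the second term of $\hat E$ is
$$
e^{\varepsilon\pi is}\sum_{x<0}\sum_ye(x\mu+y\nu)(-\omega)^{-s}.
$$

For $x<0$, the power $\omega^{-s}$ in $F^+$ equals $e^{-\pi is}(-\omega)^{-s}$ if $y\ge0$, and $e^{\pi is}(-\omega)^{-s}$ if $y<0$. So the last display needs correcting on exactly one quadrant. Put $Y=\{y\ge0\}$ if $\varepsilon=1$, and $Y=\{y<0\}$ if $\varepsilon=-1$. Then
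$$
F^+=\delta(\alpha)\mathcal B_2\tau^{-s}+\hat E-2i\varepsilon\sin(\pi s)\sum_{x<0,\ y\in Y}e(x\mu+y\nu)(-\omega)^{-s}.
$$

Let $L$ be the ray $\arg t=\varepsilon\pi/4$, directed from $0$ to $\infty$. On $L$,
$$
\pi/4\le\varepsilon\arg(\tau t)\le3\pi/4.
\tag{11}
$$
Thus $\varepsilon\operatorname{Re}(zt)\le-|\tau t|/\sqrt2$, and (8) gives
$$
f(t)=\sum_{x<0}e(x\mu)e^{xt},\qquad g(zt)=-\varepsilon\sum_{y\in Y}e(y\nu)e^{yzt}.
$$
Multiply these series and use Euler's integral $\int_Lt^{s-1}e^{\omega t}dt=\Gamma(s)(-\omega)^{-s}$. Termwise integration is justified by $\sigma>2$ and $\operatorname{Re}(\omega t)\le-(|x|+|y\tau|)|t|/\sqrt2$. We obtain
$$
F^+=\delta(\alpha)\mathcal B_2\tau^{-s}+\hat E+\frac{2i\sin\pi s}{\Gamma(s)}\,I(s),\qquad I(s)=\int_Lt^{s-1}f(t)g(zt)\,dt.
\tag{12}
$$

### Step 3. Taylor expansion: Parts II and III

For $J\ge-1$ put
$$
I_J=\int_Lt^{s-1}f(t)g_J(zt)\,dt,
$$
so that $I_{-1}=I$. The product $f(t)g_J(zt)$ is $O(|t|^{J-1})$ at $0$ and decays exponentially along $L$. Hence $I_J$ is holomorphic for $\sigma>1-J$. Since $g_j(t)-g_{j+1}(t)=b_{j+1}t^j$, the series for $f$ gives
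$$
I_j=b_{j+1}z^j\,\Gamma(s+j)\,\psi(s+j,-\alpha,-\mu)+I_{j+1}\qquad(\sigma>1-j).
\tag{13}
$$
Insert (13) into (12) for $j=-1,\dots,J-1$. The explicit terms add up to $S_J$. Therefore
$$
R_J=\hat E+\frac{2i\sin\pi s}{\Gamma(s)}\,I_J,
\tag{14}
$$
first for $\sigma>2$, and then for $\sigma>1-J$ by continuation. Each term of $S_J$ is entire, because $(s)_j\psi(s+j,-\alpha,-\mu)$ has at most simple poles, all at integers.

Now let $J\ge1$ and $\sigma>1-J$. Lemma 2 and the series for $f$ give
$$
I_J=\frac{(-1)^Je(\beta\nu)}{2\pi i}\sum_{x<0}\sum_{v\ne0}\frac{e(x\mu-\beta v)}{v}\int_Lt^{s-1}e^{xt}\frac{\xi_v^J}{1+\xi_v}\,dt.
\tag{15}
$$
To justify the interchange, give negative $v$ the argument $\varepsilon\pi$. By (11), the argument $\phi=\arg(\tau t)-\arg v$ of $\xi_v$ satisfies $|\phi|\le3\pi/4$. Hence $|1+\xi_v|\ge1/\sqrt2$. With absolute values throughout, the right side of (15) is therefore at most a constant times
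$$
|\tau|^J\sum_{x<0}|x|^{-\sigma-J}\sum_{v\ne0}|v|^{-J-1}<\infty .
$$
This proves (15), with absolute convergence. It also proves
$$
I_J=O(|\tau|^J)\quad\text{uniformly in }\operatorname{Re}\tau>0.
\tag{16}
$$

Take $\xi_v$ as the variable of integration in (15), and put $Z=2\pi|x|v/\tau$. Then $xt=-Z\xi_v$ and $\phi+\arg Z=\varepsilon\pi/4$. By (1), the integral equals
$$
(2\pi/\tau)^s\,v^s\,\Gamma(s+J)\,U(s+J;s+J;Z).
$$
Consequently
$$
I_J=\frac{(-1)^Je(\beta\nu)}{2\pi i}\,(2\pi/\tau)^s\,\Gamma(s+J)\,R_J^*.
\tag{17}
$$
In particular, (5) converges absolutely and is holomorphic.

Formula (4) follows from (14), (17) and $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$. Next apply (13) for $j=J,\dots,J+K-1$, and convert $I_J$ and $I_{J+K}$ by (17). This gives $R_J^*=S_{J,K}^*+R_{J,K}^*$ with (6) and the equality in (7), and so gives the continuation. The estimate in (7) is (16) for $I_{J+K}$. This proves Part III.

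For Part II, fix $s$ and $J\ge0$, and choose an integer $N>J$ with $\sigma>1-N$. In the given sector $\operatorname{Re}(1/\tau)\ge(\sin\eta)/|\tau|$, so $\hat E$ is exponentially small as $\tau\to0$. By (14) and (16), $R_N=O(|\tau|^N)$. Hence
$$
R_J=(S_N-S_J)+R_N=O(|\tau|^J).
$$

### Step 4. Integer weights: Part IV

Equate (10) and (12), multiply by $\Gamma(s)$, and use (2):
$$
\begin{aligned}
&e(\alpha\mu)(-2\pi i)^s\bigl\{\delta(\beta)\psi(1-s,-\mu,\alpha)+Q(s)\bigr\}\\
&\quad=e(\beta\nu)(2\pi/\tau)^s\bigl\{\delta(\alpha)\psi(1-s,\nu,-\beta)+\hat Q(s)\bigr\}+2i\sin(\pi s)\,I(s).
\end{aligned}
\tag{18}
$$
Integrate the Laurent series of $f(t)g(zt)$ termwise over a short initial segment of $L$. The integral over the rest of $L$ is entire. So $I$ is meromorphic with at most simple poles, and its residue at $s=1-k$ is the coefficient of $t^{k-1}$ in $f(t)g(zt)$. Thus, for every integer $k$,
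$$
\lim_{s\to1-k}2i\sin(\pi s)I(s)=2\pi i(-1)^{k-1}\sum_{j=0}^{k+1}a_jb_{k+1-j}(i\tau)^{k-j},
$$
where the sum is empty for $k\le-2$.

By Lemma 1, the braces in (18) are holomorphic at $s=1-k$ unless $k=1$ and $\alpha,\beta\in\mathbb Z$. Let $s\to1-k$ and multiply by $(-2\pi i)^{k-1}$. Since $(2\pi i)^ki^{k-j}=(-2\pi)^k(-i)^j$, the result is Part IV. ∎

## 5. The Mellin–Barnes forms of the remainders

The statements in [KN] also refer to Mellin–Barnes expressions for $R_J$ and $R^*_{J,K}$. The proof above does not need them, but we recover them for completeness. The path $(u)$ is the upward line $\operatorname{Re}w=u$.

**The remainder $R_J$.** Let $J\ge0$ and $m=\max(-\sigma,J-1)<u<J$. Put $\rho=R_J$ if $J\ge1$, and $\rho=R_0-\delta(\beta)A^+(s)$ if $J=0$. We claim that
$$
\rho=\frac1{2\pi i}\int_{(u)}\Phi(w)\tau^w\,dw,
\tag{19}
$$
where
$$
\Phi(w)=\frac{\Gamma(s+w)\Gamma(-w)}{\Gamma(s)}\sum_\pm e^{\pm\pi iw/2}A^\pm(s+w)\,\psi(-w,\pm\beta,\pm\nu).
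$$
This is the integral in [KN, (5.3)–(5.4)].

For $\operatorname{Re}w<\min(-1,-\sigma)$, termwise integration and (2) give
$$
\int_0^\infty E\,\tau^{-w-1}d\tau=\Phi(w).
$$
By Part I and (3), $E-\rho$ is a finite linear combination of powers $\tau^\lambda$ with $\operatorname{Re}\lambda\le m$. Together with Part II, this shows that $\rho$ is $O(|\tau|^J)$ at $0$ and $O(|\tau|^m)$ at $\infty$, uniformly for $|\arg\tau|\le\pi/2-\eta$.

Split the last integral at $1$ and write $E=\rho+(E-\rho)$ on $(0,1)$. The continuations of $\int_0^1\tau^{\lambda-w-1}d\tau$ and $-\int_1^\infty\tau^{\lambda-w-1}d\tau$ coincide. Hence
$$
\Phi(w)=\int_0^\infty\rho\,\tau^{-w-1}d\tau\qquad(m<\operatorname{Re}w<J).
$$
Rotating the path to $\arg\tau=\pm(\pi/2-\eta)$ gives $\Phi(w)=O(e^{-(\pi/2-\eta)|\operatorname{Im}w|})$ on $(u)$. Mellin inversion proves (19) for $\tau>0$, and continuation extends it to $\operatorname{Re}\tau>0$.

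**The remainder $R^*_{J,K}$.** Barnes' integral [E, 6.5(5)] states that
$$
U(\lambda;\lambda;Z)=\frac1{2\pi i}\int_{(u)}\frac{\Gamma(\lambda+w)\Gamma(-w)\Gamma(1-\lambda-w)}{\Gamma(\lambda)}Z^w\,dw
$$
for $|\arg Z|<3\pi/2$ and $-\operatorname{Re}\lambda<u<\min(0,1-\operatorname{Re}\lambda)$. Take $\lambda=s+J+K$. Since $\operatorname{Re}\lambda>1$, we may also require $u<-1$.

Insert this integral into the series (5) for $R^*_{J+K}$. Everything converges absolutely, because $|\arg Z|\le\pi$, $u<-1$ and $\sigma+u<0$. The $x$-sum is $\psi(-w,-\alpha,-\mu)$. The $v$-sum is $A^\varepsilon(1-s-w)$ with $(\nu,-\beta)$ in place of $(\alpha,\mu)$. Now (2), (7) and the reflection formula give [KN, (6.24)]:
$$
\begin{aligned}
R^*_{J,K}={}&\frac{e(-\beta\nu)}{(2\pi e^{-\varepsilon\pi i/2})^{s-1}}\,\frac1{2\pi i}\int_{(u)}\frac{\Gamma(s+J+w)\Gamma(-w)\Gamma(1-s-J-w)}{\Gamma(s+J)\Gamma(1-s-w)}\\
&\times\psi(-w,-\alpha,-\mu)\,\psi(s+w,\varepsilon\beta,\varepsilon\nu)\,(e^{\varepsilon\pi i/2}/\tau)^w\,dw.
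\end{aligned}
$$

## 6. Two corrections to the printed statements

Formula numbers from [KN] refer to the arXiv text.

1. Formula (2.30) there has the phase $(-\varepsilon i)^{J+k+1}$ where (6) has $(-1)^J$. The printed phase is incorrect. Take $\alpha=\beta=\mu=\nu=0$, $J=3$ and $s>0$. Then (5) and $U(\lambda;\lambda;Z)\sim Z^{-\lambda}$ give
$$
R_3^*\sim2\zeta(4)\zeta(s+3)(\tau/2\pi)^{s+3}\qquad(\tau\to0).
$$
This agrees with (6), since $b_4=-1/720$. The printed formula gives the opposite sign.

2. For $J=0$, formula (5.3) there omits the constant $\delta(\beta)A^+(s)$, as (19) shows. The estimate $R_0=O(1)$ is unaffected.

## References

[B1] B. C. Berndt, *Generalized Dedekind eta-functions and generalized Dedekind sums*, Trans. Amer. Math. Soc. 178 (1973), 495–508.

[B2] B. C. Berndt, *Generalized Eisenstein series and modified Dedekind sums*, J. Reine Angew. Math. 272 (1975), 182–193.

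[B3] B. C. Berndt, *Modular transformations and generalizations of several formulae of Ramanujan*, Rocky Mountain J. Math. 7 (1977), 147–189.

[BC] S. Bettin and B. Conrey, *Period functions and cotangent sums*, arXiv:1111.0931.

[BD] D. Broadhurst and D. Dorigoni, *Resurgent Lambert series with characters*, arXiv:2507.21352.

[DK] D. Dorigoni and A. Kleinschmidt, *Resurgent expansion of Lambert series and iterated Eisenstein integrals*, arXiv:2001.11035.

[DKK] A. Dixit, A. Kesarwani and R. Kumar, *Explicit transformations of certain Lambert series*, arXiv:2012.12064.

[E] A. Erdélyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, *Higher Transcendental Functions*, Vol. I, McGraw-Hill, 1953.

[KMT] Y. Komori, K. Matsumoto and H. Tsumura, *Barnes multiple zeta-functions, Ramanujan's formula, and relevant series involving hyperbolic functions*, arXiv:1006.3336.

[KN] M. Katsurada and T. Noda, *Asymptotic expansions for a class of generalized holomorphic Eisenstein series, Ramanujan's formula for $\zeta(2k+1)$, Weierstraß' elliptic and allied functions*, arXiv:2201.10124.

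[L] J. Lewittes, *Analytic continuation of Eisenstein series*, Trans. Amer. Math. Soc. 171 (1972), 469–490.

[M] K. Matsumoto, *Asymptotic expansions of double zeta-functions of Barnes, of Shintani, and Eisenstein series*, Nagoya Math. J. 172 (2003), 59–102.

[P] R. B. Paris, *The Stokes phenomenon and the Lerch zeta function*, arXiv:1602.00099.
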